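# A short proof of the invariance principle for the stochastic combustion front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Quastel and Ramírez proved a law of large numbers and a functional central limit theorem for the front of a one-dimensional combustion model with at most $M$ particles per site, assuming $M>8$. We give a short, self-contained proof, valid for $M\ge 7$. We run the emptiest and the fullest configurations on the same clocks, and call a site a break point if their fronts, started there, never separate. Break points cut every front into i.i.d. pieces. A single estimate shows both that they exist and that the pieces are square integrable.

## 1. Introduction

Fix integers $2\le a\le M<\infty$. A state of the *combustion process* consists of a front $r\in\mathbb Z$ and a configuration of at most $M$ particles on each site $x\le r$. Each particle jumps at rate $1$ to each of its two neighbouring sites, subject to two rules.

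- A particle that jumps onto a site holding $M$ particles is killed.
- When a particle jumps from $r$ to $r+1$, the front moves to $r+1$ and $a-1$ further particles are born there.

Let $r_t$ be the front at time $t$. We start from $r_0=0$ and a configuration in
$$\mathcal X=\big\{\eta\in\{0,\dots,M\}^{\{\dots,-1,0\}}:\ \eta(0)\ge1\big\}.$$

**Theorem.** *Let $M\ge7$ and $2\le a\le M$. There are $v,\sigma\in(0,\infty)$, depending only on $a$ and $M$, such that for every initial configuration $\eta\in\mathcal X$:*

1. *$r_t/t\to v$ almost surely as $t\to\infty$;*
2. *as $\epsilon\to0$, the process $\big(\epsilon^{1/2}(r_{t/\epsilon}-vt/\epsilon)\big)_{t\ge0}$ converges in law, in the Skorokhod space, to Brownian motion with variance $\sigma^2$.*

### Previous work

For $8<M<\infty$ this is the main theorem of Comets, Quastel and Ramírez [3]. To my knowledge, theirs is the only previous proof. It constructs an auxiliary, a labelled and an enlarged process. Regeneration occurs when the auxiliary front stays ahead of a space-time line forever, while all old particles, including the killed ones, stay behind it. Each of these two conditions needs its own positivity bound and tail bound, and a further argument controls the tail of the regeneration time.

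The separating line is also the method used for $M=\infty$ in [4], for an exclusion model by Jara, Moreno and Ramírez [6], and for an infection model by Bérard and Ramírez [1]. The paper [6] additionally gives a definition of regeneration times without a line for the exclusion model, but derives its limit theorems from the construction with a line.

### What is new

The contribution is a simpler proof. It rests on the observation that the dynamics preserves the order of two configurations *for as long as their fronts coincide*. Just after a front jump, every configuration lies between two fixed ones. If the fronts of those two never separate, the front of every configuration in between is determined. This has three consequences.

- Regeneration becomes a property of an i.i.d. sequence of clocks alone. It involves neither the initial configuration, nor a line, nor an auxiliary front. The renewal property then takes a few lines.
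- One inequality (Lemma 3) replaces the separate positivity and tail bounds, and gives second moments directly.
- The argument covers $M\ge7$ rather than $M\ge 9$. It gives the law of large numbers for $M\ge3$ (see the final remark).

Several ingredients are borrowed. Break points go back to Kuczek [8]; see Foss and Zachary [5] for a general framework. Coupling the two extreme states is the device of Propp and Wilson [9]. Lemma 1 streamlines the idea from [3] of protecting the $M$ youngest particles. Exponential weights appear in [4], and repeated trials as in Lemma 4 appear in [3, 10].

No result of these papers is used. We rely only on textbook facts about random walks and martingales, the strong law, and Donsker's theorem.

Throughout, $C$ denotes a finite constant that depends only on $a$ and $M$ and may change from line to line.

## 2. The front is not slow

Let $T_n$ be the time at which the front reaches $n$, with $T_n=0$ for $n\le0$. The front jumps at rate at most $M$, so $T_n\to\infty$. Call $\eta\in\mathcal X$ *loaded* if $\eta(x)\ge1$ for $-M<x\le0$.

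**Lemma 1.** *For every $\eta\in\mathcal X$, all $T_n$ are almost surely finite. Moreover, there is a constant $c>0$ such that, for every loaded $\eta$,*
$$Z:=\sup_{n\ge0}\,(T_n-cn)\quad\text{satisfies}\quad \mathbb E Z^2\le C .$$

*Proof.* The statement concerns only the law of the front, so we may realise the process as we like. Suppose $\eta$ is loaded. Let $Y_j$, $j>-M$, be independent rate-$2$ simple symmetric random walks started at $0$.

At time $T_j$, choose a particle at site $j$ (a newborn one if $j\ge1$) and call it *scout $j$*. It is *on duty* until time $T_{j+M}$, and up to that time it follows the path $j+Y_j(t-T_j)$. All other particles jump independently at the usual rates. At most $M$ scouts are on duty at any time. So whenever a jump puts $M+1$ particles on a site, we can kill one that is not on duty, and we do so. The choice of victim does not affect the occupation numbers, so this is the combustion process.

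Let $H_j<\infty$ be the hitting time of $M$ by $Y_j$. Scouts on duty are never killed, so $T_{j+M}\le T_j+H_j$. Hence, for $n\ge0$,
$$T_{n+1}-T_n\le\nu_n:=\min\{H_j:\ n-M<j\le n\}.$$
For general $\eta\in\mathcal X$, the same construction with only the scouts $j\ge0$ gives $T_{n+1}\le T_n+H_n<\infty$.

By the reflection principle, $\mathbb P(H_j>t)=\mathbb P(-M\le Y_j(t)<M)\le Ct^{-1/2}$. Thus $\mathbb P(\nu_n>t)\le Ct^{-M/2}$, and $\mathbb E\nu_n^3<\infty$ because $M\ge7$.

Put $c=\mathbb E\nu_0+1$. We have $T_n-cn\le\sum_{j=0}^{n-1}(\nu_j-c)$, and the $\nu_j$ with $j$ in a given residue class modulo $M$ are i.i.d. So $Z$, which is nonnegative, is at most a sum of $M$ variables, each distributed as $W=\sup_kW_k$. Here
$$W_k=\max_{0\le i\le k}(\xi_1+\dots+\xi_i),$$
and $\xi,\xi_1,\xi_2,\dots$ are independent copies of $\nu_0-c$.

It remains to show that $\mathbb EW^2<\infty$. This is a classical fact of Kiefer and Wolfowitz [7], and the proof is short. We have $W_k\le W_{k+1}$, and $W_{k+1}$ has the law of $(W_k+\xi)^+$. Since $W_k+\xi\ge-c$ and $\mathbb E\xi=-1$,
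$$\mathbb EW_k^3\le\mathbb E(W_k+\xi)^3+c^3=\mathbb EW_k^3-3\,\mathbb EW_k^2+3\,\mathbb EW_k\,\mathbb E\xi^2+\mathbb E\xi^3+c^3 .$$
All terms are finite, so $\mathbb EW_k^2\le C\big(1+(\mathbb EW_k^2)^{1/2}\big)$. This bounds $\mathbb EW_k^2$ uniformly in $k$, and monotone convergence finishes the proof. ∎

## 3. Two fronts on the same clocks

We now construct the processes from all initial configurations on one probability space. Let $\omega=(\omega_0,\omega_1,\dots)$ be i.i.d., where each $\omega_n$ is a family of independent rate-$1$ Poisson clocks indexed by
$$(x,k,\pm),\qquad x\le0,\quad 1\le k\le M.$$
While its front is at $n$, a process uses $\omega_n$ as follows. If the clock $(x,k,\pm)$ rings at time $s$, then at time $T_n+s$ a particle jumps from $n+x$ to $n+x\pm1$, provided that site $n+x$ holds at least $k$ particles.

This gives the correct rates. It is well defined because, in any bounded time interval, infinitely many edges see no ring, and these edges cut the half-line into finite pieces.

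Let $\mathcal F_n=\sigma(\omega_0,\dots,\omega_{n-1})$ and $\theta^n\omega=(\omega_n,\omega_{n+1},\dots)$. For the process started from $\eta$, write $T_n^\eta$ for $T_n$, and write $\eta_n\in\mathcal X$ for the configuration at that time, seen from the front. Both are $\mathcal F_n$-measurable, and by construction
$$T^\eta_{n+j}(\omega)-T^\eta_n(\omega)=T_j^{\eta_n}(\theta^n\omega).\tag{1}$$
Define the *separation site* of two configurations by
$$D(\eta,\zeta)=\inf\{n\ge1:\ T_n^\eta\ne T_n^\zeta\}\in\{1,2,\dots,\infty\}.$$
Until their fronts separate, the two processes use the same clocks at the same times.

**Lemma 2 (sandwich).** *Let $\eta\le\chi\le\zeta$ pointwise in $\mathcal X$. For all $n<D(\eta,\zeta)$,*
$$T_n^\eta=T_n^\chi=T_n^\zeta\qquad\text{and}\qquad\eta_n\le\chi_n\le\zeta_n .$$

*Proof.* Consider two ordered configurations with a common front, and let $\Delta\ge0$ be their difference. A ring that moves a particle from $y$ to $y\pm1$ in at least one of them is of one of two types.

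**(a)** *The jump occurs in both.* Then $\Delta$ is unchanged, except that it drops by one at $y\pm1$ if that site was full in the upper configuration only. If the jump advances the front, both configurations have $a$ particles at the new site.

**(b)** *The jump occurs only in the upper one.* In each direction, exactly $\Delta(y)$ of the clocks at $y$ do this. Then $\Delta(y)$ drops by one, and either $\Delta(y\pm1)$ grows by zero or one, or the upper front advances alone.

So the order persists while the fronts coincide, and the lower front cannot be the first to advance alone. It follows that $T_1^\zeta\le T_1^\chi\le T_1^\eta$. If the outer two times are equal, then all three are, and $\eta_1\le\chi_1\le\zeta_1$. Now iterate, using (1). ∎

The next lemma is the main estimate. It says that discrepancies spread like random walks, so they are unlikely to catch a ballistic front.

**Lemma 3.** *Let $\eta\le\zeta$ in $\mathcal X$, with $\zeta$ loaded. Suppose that $\eta=\zeta$ on $[-N,0]$ for some integer $N\ge0$. Then $D=D(\eta,\zeta)$ satisfies*
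$$\mathbb E\big[(N+D)^2;\ D<\infty\big]\le C,$$
*where $C$ does not depend on $N$, $\eta$ or $\zeta$.*

*Proof.* Fix $\gamma>0$ so small that $\lambda:=e^\gamma+e^{-\gamma}-2\le\gamma/(2c)$. Let $S=T_D^\zeta$ be the time at which the fronts separate, with $S=\infty$ if $D=\infty$. For $t<S$, let $\Delta_t\ge0$ be the difference of the two configurations at time $t$. Set
$$\Phi_t=\sum_{y\le r_t}e^{\gamma(N+y)}\Delta_t(y)\quad(t<S),\qquad\Phi_S=e^{\gamma(N+D)}\quad(\text{if }S<\infty).$$
Since $\Delta_0$ vanishes on $[-N,0]$, we have $\Phi_0\le M/(e^\gamma-1)$.

Rings of type (a) do not increase $\Phi$. Rings of type (b) from $y$ to $y\pm1$ occur at rate $\Delta_t(y)$, and the resulting increment of $\Phi$ is at most $e^{\gamma(N+y)}(e^{\pm\gamma}-1)$. This includes the ring at time $S$, for which $y=D-1$ and $\Phi_{S-}\ge e^{\gamma(N+y)}$. Summing over $y$ and both signs shows that the drift of $\Phi$ is at most $\lambda\Phi$. Hence
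$$e^{-\lambda(t\wedge S)}\,\Phi_{t\wedge S}$$
is a nonnegative supermartingale. (Dynkin's formula applies up to time $S\wedge T_n^\zeta$, since until then both $\Phi$ and the sum over all clocks of its absolute increments are bounded. Then let $n\to\infty$ and use Fatou's lemma.)

On $\{D<\infty\}$ put $X=\gamma(N+D)-\lambda S$. Letting $t\to\infty$, Fatou's lemma gives
$$\mathbb E\big[e^X;\ D<\infty\big]\le\Phi_0\le C.\tag{2}$$
Let $Z$ be the variable of Lemma 1 for the process started from $\zeta$. Then $\lambda S\le\lambda(cD+Z)\le\gamma D/2+\lambda Z$. Therefore
$$\tfrac{\gamma}{2}(N+D)\le X^++\lambda Z\qquad\text{on }\{D<\infty\}.\tag{3}$$
Since $(X^+)^2\le2e^X$, the claim follows from (2), (3) and Lemma 1. ∎

## 4. Break points

Let $\alpha,\beta\in\mathcal X$ be the emptiest and the fullest configurations with $a$ particles at the origin:
$$\alpha(0)=\beta(0)=a,\qquad\alpha(x)=0,\quad\beta(x)=M\quad(x<0).$$
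Set $D_n=D(\alpha,\beta)\circ\theta^n$, and call $n\ge0$ a **break point** if $D_n=\infty$. Note that $D_n$ is independent of $\mathcal F_n$, and that $\{D_n=d\}\in\mathcal F_{n+d}$ for finite $d$.

For every $\eta\in\mathcal X$ and $n\ge1$ we have $\alpha\le\eta_n\le\beta$. So Lemma 2 and (1) give the following.

**(B1)** *If $n\ge1$ is a break point, then $T^\eta_{n+j}-T^\eta_n=T_j^\beta\circ\theta^n$ for all $j\ge0$, whatever the initial configuration $\eta$.*

Now let $m<n$, and apply (B1) to the processes started from $\alpha$ and $\beta$ with the clocks $\theta^m\omega$. If $n$ is a break point and their first $n-m$ front jumps are simultaneous, then all later ones are too. This proves:

**(B2)** *If $n$ is a break point and $0\le m<n$, then $m$ is a break point if and only if $D_m>n-m$. The latter event belongs to $\mathcal F_n$.*

**Lemma 4.** *We have $p:=\mathbb P(D_0=\infty)>0$, and $K:=\inf\{n\ge1:D_n=\infty\}$ satisfies $\mathbb EK^2<\infty$.*

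*Proof.* Fix $N\ge M$. Let $F\in\mathcal F_N$ be the event that, for each $0\le n<N$, the clock $(0,1,+)$ is the first to ring among the finitely many clocks $(x,k,\pm)$ of $\omega_n$ with $x\ge-n-1$. Clearly $\mathbb P(F)>0$.

On $F$, the fronts started from $\alpha$ and $\beta$ make their first $N$ jumps together. Meanwhile no other particle jumps from a site $\ge-1$. So $\alpha_N\le\beta_N$, and both configurations equal $a-1\ge1$ on $[-N,-1]$ and $a$ at $0$. In particular $\beta_N$ is loaded. Since $\theta^N\omega$ is independent of $\mathcal F_N$, Lemma 3 gives
$$\mathbb P(D_0<\infty\mid F)\le C/N^2 .$$
This is less than $1$ for large $N$, so $p>0$.

To find a break point, try $n_0=1$. If $n_i$ fails, try $n_{i+1}=n_i+D_{n_i}$. After the first success set all later $n_i$ to $\infty$. By induction $\{n_i=n\}\in\mathcal F_n$. So, given $n_i<\infty$, the variable $D_{n_i}$ has the law of $D_0$, and hence $\mathbb P(n_i<\infty)=(1-p)^i$.

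The last finite $n_i$ is a break point, so
$$K\le1+\sum_{i\ge0}D_{n_i}\mathbf 1\{n_{i+1}<\infty\}.$$
By Minkowski's inequality and Lemma 3 with $N=0$,
$$\|K\|_2\le1+\sum_{i\ge0}(1-p)^{i/2}\;\mathbb E\big[D_0^2;\ D_0<\infty\big]^{1/2}<\infty.\qquad∎$$

By shift invariance there is almost surely a break point beyond every site. List the positive ones as $K=K_1<K_2<\cdots$. Fix $\eta\in\mathcal X$, and for $i\ge1$ put
$$t_i=T^\eta_{K_i},\qquad L_i=K_{i+1}-K_i,\qquad\kappa_i=t_{i+1}-t_i .$$
Let $\mathbb Q=\mathbb P(\,\cdot\mid D_0=\infty)$.

**Lemma 5.** *The pairs $(L_i,\kappa_i)$, $i\ge1$, are i.i.d. and square integrable. Their law is that of $(K,T_K^\beta)$ under $\mathbb Q$, and so does not depend on $\eta$.*

*Proof.* Fix $1\le k_1<\dots<k_i=n$. By (B2), there is an event $A\in\mathcal F_n$ such that
$$\{K_1=k_1,\dots,K_i=k_i\}=A\cap\{D_n=\infty\}.$$
The times $T^\eta_{k_1},\dots,T^\eta_{k_i}$ are $\mathcal F_n$-measurable, and $\theta^n\omega$ is independent of $\mathcal F_n$. So, conditionally on the displayed event, $\theta^n\omega$ has law $\mathbb Q$ and is independent of $t_1,\dots,t_i$. On the same event, (B1) gives $(L_i,\kappa_i)=(K,T_K^\beta)\circ\theta^n$.

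Thus $(L_i,\kappa_i)$ has the stated law and is independent of $(K_j,t_j)_{j\le i}$, which determines all the earlier pairs.

Finally, $T_K^\beta\le cK+Z$, where $Z$ is the variable of Lemma 1 for $\beta$. Since $\mathbb Q\le\mathbb P/p$, square integrability follows from Lemmas 1 and 4. ∎

## 5. Proof of the theorem

What remains is the usual renewal argument. Define
$$\mu=\mathbb E\kappa_1,\qquad v=\frac{\mathbb EL_1}{\mu},\qquad\sigma^2=\frac{\mathbb E(L_1-v\kappa_1)^2}{\mu}.$$
By Lemma 5 these numbers are finite and do not depend on $\eta$. Also $\mu,v>0$, since $\kappa_1>0$ and $L_1\ge1$.

**The variance is positive.** If $\sigma=0$, then $\mathbb Q$-almost surely $T_n^\beta=n/v$ for some $n\ge1$, namely $n=K$. But for each fixed $n$ this event has probability zero. Indeed, given $\mathcal F_{n-1}$, it requires one of the countably many clocks of $\omega_{n-1}$ to ring at the prescribed time $n/v-T_{n-1}^\beta$. So $\sigma>0$.

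**Reduction to a random walk.** Let
$$\Sigma_i=\sum_{j=1}^i(L_j-v\kappa_j),\qquad I(t)=\#\{i\ge1:t_i\le t\}.$$
The walk $\Sigma$ has centred i.i.d. steps of variance $\mu\sigma^2$. By the strong law, $t_i/i\to\mu$, and hence $I(t)/t\to1/\mu$, almost surely.

We have $\Sigma_i=(K_{i+1}-vt_{i+1})-(K_1-vt_1)$, and $K_i\le r_t<K_{i+1}$ when $t_i\le t<t_{i+1}$. Therefore
$$\sup_{s\le t}\big|r_s-vs-\Sigma_{I(s)}\big|\le K_1+vt_1+\max_{1\le j\le I(t)}(L_j+v\kappa_j)=o(\sqrt t)\quad\text{a.s.},\tag{4}$$
where an empty maximum is $0$. The last step holds because $K_1$ and $t_1$ are finite, and because the maximum of $n$ i.i.d. nonnegative square-integrable variables is almost surely $o(\sqrt n)$, by Borel–Cantelli.

**Law of large numbers.** The strong law gives $\Sigma_{I(t)}/t\to0$ almost surely. By (4), $r_t/t\to v$.

**Invariance principle.** By Donsker's theorem, $(\epsilon^{1/2}\Sigma_{\lfloor u/\epsilon\rfloor})_{u\ge0}$ converges in law to a Brownian motion $B$ with variance $\mu\sigma^2$. The nondecreasing time changes $t\mapsto\epsilon I(t/\epsilon)$ converge to the deterministic map $t\mapsto t/\mu$, almost surely and locally uniformly. Since $B$ is continuous, the compositions converge in law to the composition of the limits [2, §14]. That is,
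$$\big(\epsilon^{1/2}\Sigma_{I(t/\epsilon)}\big)_{t\ge0}\ \Longrightarrow\ (B_{t/\mu})_{t\ge0},$$
and the limit is a Brownian motion with variance $\sigma^2$. By (4), the difference between the left side and $\epsilon^{1/2}(r_{t/\epsilon}-vt/\epsilon)$ tends to $0$, almost surely and locally uniformly in $t$. This proves the theorem. ∎

**Remark (the law of large numbers holds for all $M\ge3$).** The assumption $M\ge7$ entered only through $\mathbb E\nu_0^3<\infty$. For $M\ge3$ we still have $\mathbb E\nu_0<\infty$. So $W<\infty$ almost surely, and the variables $Z$ are tight over loaded configurations. By (2) and (3), in the setting of Lemma 3,
$$\mathbb P(D<\infty)\le Ce^{-\gamma N/4}+\mathbb P(\lambda Z\ge\gamma N/4),$$
which tends to $0$ as $N\to\infty$, uniformly in the two configurations. As before, it follows that $p>0$, that $K<\infty$ almost surely, and that the pairs $(L_i,\kappa_i)$ are i.i.d. with a law that does not depend on $\eta$.

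The ergodic theorem, applied to $\mathbf 1\{D_n=\infty\}$, gives $K_i/i\to1/p$. For $\eta=\beta$ we also have $t_i\le cK_i+Z$. By the strong law for nonnegative variables, $\mathbb EL_1=1/p$ and $\mathbb E\kappa_1\le c/p$. For any $\eta$, the bounds $K_i/t_{i+1}\le r_t/t\le K_{i+1}/t_i$ on $[t_i,t_{i+1})$ now give $r_t/t\to\mathbb EL_1/\mathbb E\kappa_1\in(0,\infty)$ almost surely.
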